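\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{}[theorem]

\newcommand{\ba}{\backslash}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\cl}{cl}

\title[Gammoids inside excluded minors]
{A short proof of Mayhew's theorem on excluded minors for gammoids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
By adding a point to two independent hyperplanes of a gammoid, we give a
short proof of Mayhew's theorem that the excluded minors for gammoids
contain all gammoids as minors.
\end{abstract}

\maketitle

\addtocounter{section}{1}

Confirming a conjecture of Geelen \cite{Gee08}, Mayhew, Newman, and Whittle
\cite{MNW09} showed that the excluded minors for real-representability
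contain all real-representable matroids as minors.
Geelen raised the corresponding question for gammoids, and Mayhew
\cite{May16} settled it.
The purpose of this note is to give a simpler proof of that result.

\begin{theorem}[Mayhew]
\label{main}
For every gammoid $N$, some excluded minor for the class of gammoids has a
minor isomorphic to $N$.
\end{theorem}

Mayhew's proof builds several directed graphs and compares their gammoids by
listing non-spanning circuits, which takes a long case analysis of rerouted
paths.
Two later papers treat classes closed under principal extensions.
Mat\'{u}\v{s} \cite{Mat18} proves a theorem of the same type, general enough
to cover gammoids, by violating the Zhang--Yeung inequality.
(We have not compared the details of his construction with ours.)
Campbell and Geelen \cite{CG18} strengthen the theorem of \cite{MNW09} by
attaching $N$ to a specially chosen excluded minor along a $3$-separation,
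and their analysis of the proper minors applies to gammoids as well.

We keep the V\'{a}mos-like configuration of \cite{May16,MNW09}.
We also borrow from \cite{CG18,May16} the ideas of lifting $N$ towards two new
points, and of comparing the resulting non-member of the class with two freer
matroids in the class.
The simplification comes from two changes.
First, we obtain our non-gammoid by adding one point to two independent
hyperplanes of a single gammoid.
The two freer matroids are then principal extensions of that gammoid, so there
are no circuits to list and no graphs to compare.
Second, we do not prove that the non-gammoid is minor-minimal, but only that
$N$ survives in any minor of it that is not a gammoid.

Our notation follows Oxley \cite{Oxl11}.
Suppose that $S$ and $T$ are sets of vertices in a directed graph $G$.
A set $X\subseteq S$ is \emph{linked} to $T$ if $G$ has $|X|$ vertex-disjoint
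directed paths from $X$ to $T$, where one-vertex paths are allowed.
The linked sets are the independent sets of a matroid $L(G,S,T)$ on $S$, and
the matroids that arise in this way are the \emph{gammoids}.

We quote two classical results.
For the first, see \cite[Proposition~3.2.12]{Oxl11} and \cite{IP73,PW70}.

\begin{proposition}
\label{classical}
Minors of gammoids are gammoids, and every gammoid is real-representable.
\end{proposition}

Flats $F$ and $F'$ are a \emph{modular pair} if
$r(F)+r(F')=r(F\cup F')+r(F\cap F')$.
A \emph{modular cut} is a family of flats that is closed under passing to
larger flats and under intersecting modular pairs.
The second result is due to Crapo \cite{Cra65}; see
\cite[Section~7.2]{Oxl11}.

\begin{proposition}
\label{cut}
If $\mathcal{F}$ is a modular cut of a matroid $K$, then $K$ has a unique
extension by an element $x$ in which a set $X\subseteq E(K)$ spans $x$ if and
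only if $\cl_K(X)\in\mathcal{F}$.
\end{proposition}

The flats containing a given set $F$ form a modular cut.
In the corresponding \emph{principal extension}, a subset of $E(K)$ spans $x$
if and only if it spans $F$.
We say that $x$ has been \emph{added freely to $F$}.
The next lemma is known \cite[Theorem~3.3]{CG18}, and is the only place where
we handle directed graphs.

\begin{lemma}
\label{free}
Adding a coloop to a gammoid, or adding an element freely to a subset of its
ground set, produces a gammoid.
\end{lemma}

\begin{proof}
Let the gammoid be $L(G,S,T)$.
For a coloop, add an isolated vertex and put it in both $S$ and $T$.
To add $x$ freely to $F$, add a vertex $x$ with an arc to each vertex of $F$.
No arc enters $x$, so the linked subsets of $S$ do not change.
Let $X$ be one of them.
By removing or inserting the first arc of a path, $X\cup x$ is linked to $T$
if and only if $X\cup f$ is linked to $T$ for some $f\in F-X$, that is, if and
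only if $X$ does not span $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{main}}]
\setcounter{theorem}{1}
Let $E(N)=\{e_1,\ldots,e_m\}$.
Extend $N$ by coloops $f_0,f_1,\ldots,f_m$ and $a_0,b_0,d_0$.
Put $W=E(N)\cup\{f_0,\ldots,f_m\}$ and $k=r(W)$, so that $k\geq 1$ and the
whole matroid has rank $k+3$.
Now make the following principal extensions, in order.
\begin{enumerate}
\item[(i)] For $i=1,\ldots,m$, add $b_i$ freely to $\{b_0,f_i\}$.
Then, for $i=1,\ldots,m$, add $a_i$ freely to $\{a_0,e_i,f_i\}$.
Neither $\{a_0,\ldots,a_{i-1}\}$ nor $\{b_0,\ldots,b_{i-1}\}$ spans $f_i$, so
$\{a_0,\ldots,a_m\}$ and $\{b_0,\ldots,b_m\}$ are independent.
\item[(ii)] Enlarge $\{a_0,\ldots,a_m\}$ to a basis $A$ of $\cl(W\cup a_0)$ by
adding new elements freely to $W\cup a_0$, one at a time, until $|A|=k+1$.
In the same way, enlarge $\{b_0,\ldots,b_m\}$ to a basis $B$ of
$\cl(W\cup b_0)$, and $\{d_0\}$ to a basis $D$ of $\cl(W\cup d_0)$.
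\item[(iii)] Add $c$ freely to the entire ground set.
\end{enumerate}
Call the result $P$, and let $K=P|(A\cup B\cup D\cup c)$.
By Lemma~\ref{free}, $K$ is a gammoid.

\begin{claim}
\label{ranks}
The union of any two of $A$, $B$, $D$ has rank $k+2$, and the union of all
three has rank $k+3$.
The sets $A\cup c$, $B\cup c$, and $D\cup c$ are independent hyperplanes of
$K$.
\end{claim}

\begin{proof}
The ranks are immediate from (ii).
Each $x\in B\cup D$ is $b_0$ or $d_0$, or was added freely to a set containing
one of these.
So $x$ lies outside $\cl(W\cup a_0)=\cl(A)$.
Then $A\cup x$ has rank $k+2$, and $A\cup\{x,c\}$ is a basis by (iii).
Hence $A\cup c$ is an independent hyperplane of $K$.
The same argument applies to $B\cup c$ and $D\cup c$.
\end{proof}

The hyperplanes $A\cup c$ and $B\cup c$ meet in $\{c\}$, and
$2(k+2)>(k+3)+1$, so they are not a modular pair.
Thus $\{A\cup c,\,B\cup c,\,E(K)\}$ is a modular cut of $K$.
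Let $Q$ be the extension of $K$ by an element $p$ that
Proposition~\ref{cut} provides.
(If $N$ is empty, then $Q$ is the V\'{a}mos matroid.)
Since the two hyperplanes are independent, a set $X\subseteq E(K)$ spans $p$
in $Q$ if and only if
\begin{equation}
\label{star}
X\text{ spans }K,\quad\text{or}\quad X=A\cup c,\quad\text{or}\quad X=B\cup c.
\tag{$*$}
\end{equation}

\begin{claim}
\label{bad}
$Q$ is not real-representable.
\end{claim}

\begin{proof}
Suppose it is.
Regard the elements as vectors, and write $\spn{X}$ for the linear span of $X$.
By \ref{ranks}, the space $\spn{A\cup D}\cap\spn{B\cup D}$ has dimension
$k+1$, and so equals $\spn{D}$.
In particular, $\spn{A}\cap\spn{B}\subseteq\spn{D}$.
By \eqref{star} we can write $p=u+\lambda c=v+\mu c$ with $u\in\spn{A}$ and
$v\in\spn{B}$.
As $c\notin\spn{A\cup B}$, we have $\lambda=\mu$, and hence $u=v\in\spn{D}$.
So the hyperplane $D\cup c$ of $K$ spans $p$, contrary to \eqref{star}.
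\end{proof}

\begin{claim}
\label{minors}
$Q\ba x$ is a gammoid for each $x\in A\cup B$, and $Q/x$ is a gammoid for each
$x\in A\cup B\cup D$.
\end{claim}

\begin{proof}
Let $Q'$ be the gammoid obtained from $K$ by adding $p$ freely to $A\cup c$.
The subsets of $E(K)$ that span $p$ in $Q'$ are those in \eqref{star} other
than $B\cup c$.
So the rank functions of $Q$ and $Q'$ differ only on the set $B\cup\{c,p\}$.
It follows that $Q\ba x=Q'\ba x$ for $x\in B$, and that $Q/x=Q'/x$ for
$x\in A\cup D$.
Exchanging the roles of $A$ and $B$ gives the remaining cases.
\end{proof}

Let $Z=\{a_0,\ldots,a_m,b_0,\ldots,b_m\}$, and note that $Q|Z=P|Z$.

\begin{claim}
\label{copy}
$Q|Z$ has a minor isomorphic to $N$.
\end{claim}

\begin{proof}
In $P$, the set $Y=\{a_0\}\cup\{b_0,\ldots,b_m\}$ has the same closure as
$\{a_0,b_0,f_1,\ldots,f_m\}$, whose members were added as coloops.
Hence $(P/Y)|E(N)=N$.
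Let $1\leq i\leq m$.
By (i), $Y\cup e_i$ spans $a_i$, and $Y$ spans $a_i$ if and only if it spans
$e_i$.
So in $P/Y$ the elements $a_i$ and $e_i$ are parallel or are both loops.
Therefore $(P|Z)/Y=(P/Y)|\{a_1,\ldots,a_m\}$ is isomorphic to $N$.
\end{proof}

By \ref{bad} and Proposition~\ref{classical}, $Q$ is not a gammoid, so some
minor $M=Q/I\ba J$ is an excluded minor for the class of gammoids.
By \ref{minors}, we have $I\subseteq\{c,p\}$ and $J\cap(A\cup B)=\emptyset$,
so $Z\subseteq E(M)$.
Now $Z$ is spanned in $P$ by $(W-f_0)\cup\{a_0,b_0\}$, so $r(Z)\leq k+1$.
Thus $Z$ does not span $c$.
The set $Z\cup c$ has rank at most $k+2$ and meets both $A$ and $B$, so by
\eqref{star} it does not span $p$.
Hence $r_Q(Z\cup\{c,p\})=r_Q(Z)+2$, and contracting $I$ leaves the restriction
to $Z$ unchanged.
That is, $M|Z=Q|Z$, and \ref{copy} shows that $M$ has a minor isomorphic
to $N$.
\end{proof}

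\end{document}
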